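\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\def\so{\mathsf{o}}
\def\As{\mathrm{As}}
\def\Fl{\overline{\mathbb{F}}_\ell}
\def\cI{\mathscr{I}}
\def\cL{\mathscr{L}}
\def\cS{\mathscr{S}}
\def\cW{\mathcal{W}}
\def\GL{\operatorname{GL}}
\def\St{\operatorname{St}}
\def\Hom{\operatorname{Hom}}
\def\val{\operatorname{val}}
\def\diag{\operatorname{diag}}
\def\len{\operatorname{len}}
\def\ord{\operatorname{ord}}

\title[The $\ell$-modular Asai $L$-factor of a generic representation]{The poles of the $\ell$-modular Asai $L$-factor of a generic representation}
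\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50; 11F70}

\begin{document}

\begin{abstract}
Let $F/F_\so$ be any separable quadratic extension of non-archimedean local fields of residual characteristic $p$, and let $R$ be an algebraically closed field of characteristic different from $p$. We compute the Asai $L$-factor of every generic $R$-representation $\pi$ of $\GL_n(F)$. We show that it has an exceptional pole at $X=1$ if and only if $\pi$ is $\GL_n(F_\so)$-distinguished and relatively banal, a condition which we express through the derivatives of $\pi$. Kurinczuk and Matringe proved this for $\pi$ cuspidal and $p$ odd. Both hypotheses are removed here, by a local argument which does not use $\sigma$-self-dual types or lifts to characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $F/F_\so$ be a separable quadratic extension of non-archimedean local fields of residual characteristic $p$, with non-trivial automorphism $\sigma$. A representation of $\GL_n(F)$ is \emph{distinguished} if it carries a nonzero $\GL_n(F_\so)$-invariant linear form. For complex representations, this property can be read off Flicker's Asai $L$-factor. A cuspidal representation $\pi$ is distinguished exactly when $L_\As(X,\pi)$ has a pole at $X=1$ (\cite{Kab}, \cite{AKT}). A generic one is distinguished exactly when there is an \emph{exceptional} pole at $X=1$, that is, a pole whose order drops when one only uses Schwartz functions vanishing at the origin \cite{Ma10}. The factor itself was computed by Matringe \cite{Ma09,Ma11}, and by Jo \cite{Jo} when $F$ has odd characteristic.

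Now take coefficients in an algebraically closed field $R$ of characteristic $\ell\neq p$, and put $\nu_\so=|\det|_{F_\so}$. For $R=\Fl$, $p$ odd and $\pi$ cuspidal, Kurinczuk and Matringe \cite{KM20} showed that $L_\As(X,\pi)$ has a pole at $X=1$ if and only if $\pi$ is distinguished but not $\nu_\so$-distinguished. They call such a $\pi$ \emph{relatively banal}. Their proof rests on the $\sigma$-self-dual types of \cite{AKMSS} and \cite{Sec}, which require $p$ to be odd. Since then, the distinguished cuspidal representations have been classified for odd $p$ in \cite{KMS1,KMS2}, the supercuspidal case and the group $\GL_2$ have been studied in \cite{CLL}, and Asai $\gamma$-factors have been constructed in families in \cite{DS}. As far as we know, the modular $L$-factor has remained unknown for general generic representations, and for cuspidal ones when $p=2$.

We treat all generic representations, with no condition on $p$ or on the characteristic of $F$. Call a distinguished generic representation $\pi$ of $\GL_n(F)$ \emph{relatively banal} if none of its Bernstein--Zelevinsky derivatives $\pi^{(k)}$, $0\leqslant k<n$, is $\nu_\so^{-1}$-distinguished. For cuspidal $\pi$ this is the notion of \cite{KM20}.

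\begin{theorem}[Theorems \ref{thm cusp} and \ref{thm poles}]\label{intro poles}
Let $\pi$ be a generic $R$-representation of $\GL_n(F)$. Then $L_\As(X,\pi)$ has an exceptional pole at $X=1$ if and only if $\pi$ is distinguished and relatively banal. If $\pi$ is cuspidal, every pole is exceptional.
\end{theorem}

Outside the cuspidal case, the condition $k=0$ alone would not suffice (Remark \ref{rem example}). We also determine all the poles, with their orders. A generic representation is a product of unlinked segments $\St(\rho,k)$ with $\rho$ cuspidal, and $\rho$ is \emph{banal} if $\rho\otimes|\det|_F\not\simeq\rho$. Let $f$ be the residual degree of $F/F_\so$ and $q_\so$ the residual cardinality of $F_\so$.

\begin{theorem}[Theorem \ref{thm formula}]\label{intro formula}
If $\pi=\Delta_1\times\dots\times\Delta_s$ is a product of pairwise unlinked segments, then
\[L_\As(X,\pi)=\prod_iL_\As(X,\Delta_i)\prod_{i<j}L(X^f,\Delta_i,\Delta_j^\sigma).\]
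For the segment $\Delta=\St(\rho,k)$ of length $k$ ending at $\rho$,
\[L_\As(X,\Delta)=\begin{cases}\prod_{m=0}^{k-1}L^{(-1)^m}(q_\so^mX,\rho)&\text{if $\rho$ is banal,}\\ L_\As(X,\rho)^k&\text{otherwise,}\end{cases}\]
where $L^+(X,\rho)=L_\As(X,\rho)$ and $L^-(X,\rho)=L(X^f,\rho,\rho^\sigma)/L_\As(X,\rho)$.
\end{theorem}

This is the Asai counterpart of the computation of modular Rankin--Selberg factors in \cite{KM17}. There the non-banal segments contribute nothing, whereas here they can contribute poles.

Much of the method comes from the complex theory. Derivatives, exceptional poles and deformation to general position are due to Cogdell and Piatetski-Shapiro \cite{CPS}, and were adapted to the Asai factor in \cite{Ma09,Ma10}. The idea of playing a divisibility against the functional equation goes back to \cite{JPSS}. Our specialisation argument is modelled on the reduction modulo $\ell$ in \cite{KM17}.

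Three further points make the modular case work. A Gelfand--Kazhdan argument over $R[X]/(X-1)^m$ controls the order of an exceptional pole (Lemma \ref{lem length}), and replaces type theory. The two sides of the functional equation never have an exceptional pole at the same point (Proposition \ref{prop FE}), which gives the upper bound in Theorem \ref{intro formula}. Finally, an induction on the end points of the segments replaces the usual ordering of exponents, and gives the lower bound.

\section{Notation}

We fix $F/F_\so$ and $R$ as above, allowing $\ell=0$. We write $e,f$ for the ramification index and residual degree, $\varpi,\varpi_\so$ for uniformisers, and $q,q_\so$ for the residual cardinalities. Put $G_n=\GL_n(F)$ and $H_n=\GL_n(F_\so)$. Let $P_n$ and $N_n$ be the mirabolic and upper unitriangular subgroups of $G_n$, and let $\eta_n=(0,\dots,0,1)$.

Put $\nu=|\det|_F$, and choose $q^{1/2}\in R$ so that $\nu^{1/2}$ restricts to $\nu_\so$ on $H_n$. We set $\chi_u(g)=u^{\val_F\det g}$ and $v(h)=\val_{F_\so}\det h$, so that $\chi_u(h)=u^{ev(h)}$ for $h\in H_n$. Representations are smooth, $\times$ is normalised parabolic induction, and
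\[\pi^*=(\pi^\vee)^\sigma,\qquad \pi^\dagger=\pi^\vee\nu^{1/2}.\]
Fix a non-trivial character $\psi$ of $F$ trivial on $F_\so$, and view it as a character of $N_n$ in the usual way. \emph{Generic} means irreducible with a Whittaker model $\cW(\pi)$ for $\psi$. Measures are normalised so that open pro-$p$ subgroups have volume a power of $p$; see \cite[\S2]{KM17}. We write $\cS(Y)$ for the locally constant compactly supported functions on $Y$.

Finally $A=R[X^{\pm1}]$, and $\len M$ is the length of the localisation of an $A$-module $M$ at $X=1$.

\section{Background on generic representations and distinction}

\subsection{Segments}
We recall the classification from \cite[\S\S7--9]{MS}; see also \cite[\S2]{KM17}. A cuspidal representation $\rho$ is \emph{banal} if $\rho\nu\not\simeq\rho$, in which case it is supercuspidal. Let $k\geqslant1$ be smaller than the cardinality of $\{\rho\nu^i:i\in\mathbb Z\}$ if $\rho$ is banal, and smaller than $\ell$ otherwise. The generic subquotient $\St(\rho,k)$ of $\rho\nu^{1-k}\times\dots\times\rho\nu^{-1}\times\rho$ is a \emph{segment}, said to be banal if $\rho$ is. Its \emph{terms} are $\rho\nu^{1-k},\dots,\rho$; note that we label it by its \emph{last} term. Two segments are \emph{linked} if their terms can be written, in some order, as $\tau\nu^a,\dots,\tau\nu^b$ and $\tau\nu^{a'},\dots,\tau\nu^{b'}$ with $a<a'\leqslant b+1\leqslant b'$.

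\begin{enumerate}[(S-1)]
\item $\St(\rho,k)$ is a quotient of $\rho\nu^{1-k}\times\St(\rho,k-1)$, and its contragredient is $\St(\rho^\vee\nu^{k-1},k)$. Its nonzero Jacquet modules along maximal parabolic subgroups are the $\St(\rho,j)\otimes\St(\rho\nu^{-j},k-j)$. Hence its nonzero derivatives are the $\St(\rho,j)$, $0\leqslant j\leqslant k$.
\item A product of pairwise unlinked segments is generic and independent of the order. Every generic representation is such a product, in a unique way.
\item If $\ell\neq2$ and $\pi$ is generic, then $g\mapsto\pi({}^tg^{-1})$ is isomorphic to $\pi^\vee$ (\cite{GK}, \cite[\S2]{MS}).
\end{enumerate}

\begin{lemma}\label{lem unlinked}
Let $\Delta_i=\St(\rho_i,k_i)$ be pairwise unlinked segments.
\begin{enumerate}[(i)]
\item The non-banal $\rho_i$ are pairwise non-isomorphic.
\item If $\rho_i$ is banal and $\rho_i\nu$ is a term of $\Delta_j$, then $k_j>k_i$.
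\item If $\Delta_i$ is shortest among the segments with the same first term, the family remains unlinked when $\Delta_i$ is replaced by $\St(\rho_i,k_i-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two segments on the same non-banal $\rho$ are linked (take $a'=b+1$), which gives (i). Now write $\Delta_i=[a,b]$. In (ii) we have $j\neq i$, and $\Delta_j=[a',b']$ with $a'\leqslant b+1\leqslant b'$, so $a'\leqslant a$. In (iii), a segment $[a',b']$ linked to $[a+1,b]$ but not to $[a,b]$ must have $a'=a$ and $b'<b$.
\end{proof}

\subsection{Unramified twists}
Let $\pi$ be generic and $G_n^0=\ker(\val_F\circ\det)$. By Clifford theory, $\pi|_{G_n^0}$ is a finite direct sum of irreducible representations, permuted transitively by $G_n$. Exactly one summand $\pi_0$ has a $\psi$-Whittaker functional, so the summands are pairwise non-isomorphic. Thus
\begin{equation}\label{grading}
\pi=\bigoplus_{i\in\mathbb Z/t(\pi)}\pi_i,\qquad g\pi_i=\pi_{i+\val_F\det g},
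\end{equation}
for some integer $t(\pi)\geqslant1$, and the Whittaker functions in $\pi_i$ are supported where $\val_F\det g\equiv-i$. Let $d(\pi)$ be the largest power of $\ell$ dividing $t(\pi)$, with $d(\pi)=1$ if $\ell=0$. It is the order of vanishing of $Y^{t(\pi)}-1$ at $Y=1$.

\begin{lemma}\label{lem twist}
\begin{enumerate}[(i)]
\item Let $V$ be a nonzero multiple of $\pi$, let $B$ be a commutative $R$-algebra and $y\in B^\times$. Then $V\otimes B\simeq(V\otimes B)\chi_y$ if and only if $y^{t(\pi)}=1$.
\item For $\rho$ cuspidal, $d(\St(\rho,k))\leqslant d(\rho)$. If $\rho\times\rho^*$ is irreducible and $\rho$, $\rho^*$ have distinct central characters, then $d(\rho\times\rho^*)=d(\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $V=\pi\otimes E$. By Schur's lemma, a $G_n^0$-automorphism of $V\otimes B$ acts on $\pi_i\otimes E\otimes B$ through an automorphism $\phi_i$ of $E\otimes B$. It is an isomorphism onto the twist exactly when $\phi_{i+1}=y\phi_i$ for all $i$. This proves (i).

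Take $B=R[Y]/(Y-1)^m$ and $y=Y$, so that the condition in (i) reads $m\leqslant d(\pi)$. Invariance under twisting by $\chi_Y$ is preserved by parabolic induction and by Jacquet functors. The minimal nonzero Jacquet module of $\St(\rho,k)$, restricted to the first factor of the Levi subgroup, is a multiple of $\rho$. That of $\rho\times\rho^*$ is the sum of a multiple of $\rho$ and a multiple of $\rho^*$, and these are separated by their central characters. Since $t(\rho^*)=t(\rho)$, (ii) follows.
\end{proof}

\subsection{Distinction}
The following result of Flicker \cite{Fl91} and Prasad was extended to $R$ in \cite[Theorem 4.1]{Sec}. It is stated for arbitrary $p$ in \cite[\S3]{KMS1}.

\begin{proposition}\label{prop mult one}
If $\pi$ is irreducible and distinguished, then $\Hom_{H_n}(\pi,R)$ has dimension one and $\pi^*\simeq\pi$.
\end{proposition}

In particular, a distinguished irreducible $\pi$ is $\nu_\so$-distinguished if and only if it is $\nu_\so^{-1}$-distinguished, since either property forces $\pi\nu\simeq\pi$.

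We also need the geometric fact behind the proposition: \emph{if $\ell\neq2$, every $H_n$-bi-invariant $R$-valued distribution on $G_n$ is invariant under $g\mapsto g^\#=\sigma(g)^{-1}$.} Indeed, $\#$ preserves each double coset \cite[Proposition 10]{Fl91}. The stabiliser of $g$ in $H_n\times H_n$ is a form of the centraliser of $g\sigma(g)^{-1}$, so it is unimodular. Hence a bi-invariant distribution on a double coset is a multiple of the invariant measure, which is $\#$-invariant. So no double coset carries a nonzero anti-invariant one, and we conclude by the localisation principle of \cite[\S6]{BZ76}, whose proof does not depend on $R$.

Let $h\in H_n$ act on $A$ by $X^{v(h)}$. For a representation $\pi$ of $G_n$ of finite length, $n\geqslant1$, consider the module of coinvariants
\[T(\pi)=(\pi\otimes A)_{H_n}.\]
The action of the centre shows that it is killed by a nonzero polynomial. Since $T(\pi)/(X-1)=\pi_{H_n}$, we have $\len T(\pi)>0$ if and only if $\pi$ is distinguished.

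\begin{lemma}\label{lem length}
If $\ell\neq2$ and $\pi$ is generic, then $\len T(\pi)\leqslant d(\pi)$.
\end{lemma}
\begin{proof}
Assume that $\pi$ is distinguished. By Proposition \ref{prop mult one}, the localisation of $T(\pi)$ is isomorphic to $B=R[X]/(X-1)^m$ for some $m\geqslant1$. As $e$ is invertible in $R$, there is $y\in B$ such that $y^e=X$ and $y-1$ generates the maximal ideal. Put $\Pi=(\pi\otimes B)\chi_y$ and $\Pi'=(\pi^\vee\otimes B)\chi_y^{-1}$; each is the smooth $B$-dual of the other. We have an $H_n$-invariant $B$-linear surjection $\lambda:\Pi\to B$. By (S-3) we also have one, $\lambda':\Pi'\to B$.

For $\phi\in\cS(G_n)\otimes B$, put $\lambda\phi=\lambda\circ\Pi(\phi)\in\Pi'$. Define $\phi\lambda'\in\Pi$ in the same way from $\lambda'$ and $g\mapsto\phi(g^{-1})$. The maps $\phi\mapsto\lambda\phi$ and $\phi\mapsto\phi\lambda'$ are surjective, because they are so modulo the nilpotent maximal ideal, by irreducibility of $\pi$. The distribution $\phi\mapsto\lambda(\phi\lambda')$ is bi-invariant, hence $\#$-invariant. Evaluating it on $\phi_1*\phi_2$ gives
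\[\langle\lambda\phi_1,\phi_2\lambda'\rangle=\langle\lambda\phi_2^\#,\phi_1^\#\lambda'\rangle.\]
So $\lambda\phi=0$ if and only if $\phi^\#\lambda'=0$, and $\lambda\phi\mapsto\phi^\#\lambda'$ is an isomorphism $\Pi'\simeq\Pi^\sigma$. Since $\pi^\vee\simeq\pi^\sigma$, we obtain $\pi\otimes B\simeq(\pi\otimes B)\chi_{y^2}$. Lemma \ref{lem twist} gives $y^{2t(\pi)}=1$, that is, $m\leqslant d(\pi)$.
\end{proof}

The next lemma is the classical integral over the open orbit, with $w$-adic convergence in place of absolute convergence.

\begin{lemma}\label{lem open}
Let $\rho$ be a cuspidal $R$-representation of $G_m$, and let $w$ be an element of an extension of $R$, transcendental over $R$. Then $\rho\chi_w\times\rho^*\chi_w^{-1}$ is distinguished.
\end{lemma}
\begin{proof}
Coinvariants commute with field extensions, so we may work over $R((w))$. Let $Q$ be the parabolic subgroup of type $(m,m)$, let $\alpha\in F\setminus F_\so$, and put $\xi=\left(\begin{smallmatrix}1_m&\sigma(\alpha)1_m\\1_m&\alpha1_m\end{smallmatrix}\right)$. The $H_{2m}$-orbit of $Q\xi$ in the Grassmannian $Q\backslash G_{2m}$ is the open set of subspaces $V$ with $V\cap\sigma(V)=0$. Its stabiliser $S$ is conjugate under $\xi$ to $\{\diag(\sigma(g),g):g\in G_m\}$, and this group preserves the canonical pairing $\langle\ \rangle$ on $\rho\otimes\rho^*$.

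Write $\xi h=\diag(g_1,g_2)uk$ in the Iwasawa decomposition, and let $k_2$ be the last $m$ rows of $k$. The two halves of $\xi h$ are $\sigma(g_2k_2)$ and $g_2k_2$. Taking determinants gives
\[j(h):=\val_F\det g_1-\val_F\det g_2=\val_F\det\begin{pmatrix}\sigma(k_2)\\k_2\end{pmatrix}\geqslant0.\]
Each level set of $j$ is closed in the Grassmannian and contained in the open orbit, so it is compact in $S\backslash H_{2m}$. If a section $\phi$ is defined over $R$ on the maximal compact subgroup, then $\langle\phi(\xi h)\rangle\in Rw^{j(h)}$, and such sections span the induced representation. Therefore $\int_{S\backslash H_{2m}}\langle\phi(\xi h)\rangle\,dh$ converges $w$-adically. It is $H_{2m}$-invariant, and nonzero on sections supported in the open orbit.
\end{proof}

\section{Asai $L$-factors}

\subsection{Asai integrals and derivatives}
For a Whittaker function $W$ on $G_n$ and $\Phi\in\cS(F_\so^n)$, put
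\[I(X,W,\Phi)=\int_{(N_n\cap H_n)\backslash H_n}W(h)\Phi(\eta_nh)X^{v(h)}\,dh\in R((X)).\]
Each coefficient is a finite sum. Let $\pi$ be a generic representation of $G_n$. We denote by $\cI(\pi)$ the $A$-module spanned by these integrals for $W\in\cW(\pi)$, and by $\cI_0(\pi)$ the submodule spanned by those with $\Phi(0)=0$.

For $0\leqslant j\leqslant n$ and $g\in G_j$, put $W_j(g)=\nu(g)^{(j-n)/2}W(\diag(g,1_{n-j}))$. Let $\cI^j$ be the $A$-span of the $I(X,W_j,\Phi)$ with $W\in\cW(\pi)$ and $\Phi\in\cS(F_\so^j)$, and let $\cI^0=A$.

\begin{lemma}\label{lem chain}
For $j\geqslant1$, the $I(X,W_j,\Phi)$ with $\Phi(0)=0$ span $\cI^{j-1}$. Hence $A=\cI^0\subset\dots\subset\cI^{n-1}=\cI_0(\pi)\subset\cI^n=\cI(\pi)$.
\end{lemma}
\begin{proof}
By linearity and translation, we may take for $\Phi$ the characteristic function of $\eta_jU$, where $U$ is a small open pro-$p$ subgroup of $H_j$ fixing $W_j$. The integral is then a power of $p$ times
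\[J(W)=\int_{(N_{j-1}\cap H_{j-1})\backslash H_{j-1}}W_{j-1}(h)X^{v(h)}\,dh.\]
This settles the case $j=1$. For $j>1$, we have $J(W)\in\cI^{j-1}$ because $W_{j-1}(g)=0$ when $\eta_{j-1}g$ is large. Conversely, averaging $W$ over the $j$-th column of $N_n$ against $\phi\in\cS(F^{j-1})$ multiplies $W_{j-1}(g)$ by $\widehat\phi(\eta_{j-1}g)$. So the $J(W)$ span $\cI^{j-1}$.
\end{proof}

The integrals define an $A$-linear map $I$ on the module
\[M(\pi)=(\pi\otimes\cS(F_\so^n)\otimes A)_{H_n}.\]
The following filtration underlies the functional equation in \cite{Fl93} and \cite{Kab}.

\begin{lemma}\label{lem filtration}
There is a filtration $M^0\subset\dots\subset M^n=M(\pi)$ such that $M^0$ is cyclic, $I(M^0)\subset A$, $I(M^{n-1})=\cI_0(\pi)$, and $M^j/M^{j-1}$ is a quotient of $T(\pi^{(n-j)})$ for $1\leqslant j\leqslant n$.
\end{lemma}
\begin{proof}
Let $M^{n-1}$ be the part coming from the $\Phi$ with $\Phi(0)=0$, so that the quotient is $T(\pi)$. For a representation $V$ of $P_j$, put $C_j(V)=(V\nu^{-1/2}\otimes A)_{P_j\cap H_j}$. By Frobenius reciprocity $M^{n-1}$ is a quotient of $C_n(\pi)$, on which $I$ is proportional to the integral $J$ above, with $j=n$.

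The Bernstein--Zelevinsky filtration of $\pi|_{P_n}$ (\cite{BZ77}, \cite[III.1]{Vig}) has quotients $(\Phi^+)^{k-1}\Psi^+(\pi^{(k)})$, $1\leqslant k\leqslant n$. Clearly $C_{j+1}(\Psi^+\tau)=T(\tau)$. Moreover $C_{j+1}(\Phi^+V)\simeq C_j(V)$. Indeed, $\Phi^+V$ is a space of sections over $F^j\setminus\{0\}$, and an element $x\in F^j$ of the unipotent radical acts on the fibre at $y$ by $\psi(yx)$. Taking coinvariants under $F_\so^j$ thus restricts the sections to $F_\so^j\setminus\{0\}$, and Frobenius reciprocity applies again. The bottom step $k=n$ contributes a copy of $A$, and its Whittaker functions are compactly supported on $N_n\backslash P_n$.
\end{proof}

Thus $M(\pi)$ has rank one, and $\cI_0(\pi)\subset\cI(\pi)$ are fractional ideals containing $1$. The \emph{Asai $L$-factor} $L_\As(X,\pi)$ is the generator of $\cI(\pi)$ of the form $1/P$, with $P\in R[X]$ and $P(0)=1$. It is unchanged if $\psi$ is replaced by $\psi^{-1}$. We put
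\[a(\pi)=\len(\cI(\pi)/A),\qquad a_0(\pi)=\len(\cI_0(\pi)/A),\]
with $a=0$ for the group $G_0$. So $a(\pi)$ is the order of the pole at $X=1$, and we say that the pole is \emph{exceptional} if $a(\pi)>a_0(\pi)$. Since
\begin{equation}\label{twistL}
L_\As(X,\pi\chi_u)=L_\As(u^eX,\pi),
\end{equation}
the $L$-factor is determined by the values of $a$ on the unramified twists of $\pi$. The next lemma adapts arguments of \cite[\S9]{JPSS} and \cite{CPS}.

\begin{lemma}\label{lem a0}
\begin{enumerate}[(i)]
\item If $\pi$ is a quotient of $\pi_1\times\pi_2$, with $\pi_i$ generic on $G_{n_i}$ and $n_1\geqslant1$, then $a(\pi_2)\leqslant a_0(\pi)$.
\item Suppose that each $\pi^{(k)}$, $0<k<n$, is a direct sum of generic representations $\tau$. Then $\cI_0(\pi)\subset A+\sum_\tau\cI(\tau)$. In particular $\cI_0(\pi)=A$ if $\pi$ is cuspidal.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By uniqueness, the Whittaker functional of $\pi_1\times\pi_2$ factors through $\pi$. Put $w=\left(\begin{smallmatrix}0&1_{n_1}\\1_{n_2}&0\end{smallmatrix}\right)$ and $u(x)=\left(\begin{smallmatrix}1_{n_2}&x\\0&1_{n_1}\end{smallmatrix}\right)$. On sections $\phi$ supported in the open cell, the functional is $\int\lambda(\phi(wu(x)))\psi(-x_{n_2,1})\,dx$, where $\lambda$ is the Whittaker functional of $\pi_1\otimes\pi_2$. Take $\phi(wu(x))=\varphi(x)\,W''\otimes W'$, where $\varphi$ is a Schwartz function, $W'\in\cW(\pi_2)$, and $W''\in\cW(\pi_1)$ satisfies $W''(1)=1$. A change of variables shows that the associated $W\in\cW(\pi)$ satisfies
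\[W_{n_2}(g)=W'(g)\int\varphi(x)\psi(-\eta_{n_2}gx_1)\,dx,\]
where $x_1$ is the first column of $x$. The last integral is an arbitrary Schwartz function of $\eta_{n_2}g$. Hence $\cI(\pi_2)\subset\cI^{n_2}\subset\cI_0(\pi)$.

(ii) Let $0<j<n$. The kernel of $\pi\to\pi^{(n-j)}$ is spanned by vectors $uW-\psi'(u)W$. Here $u$ lies in the unipotent radical of type $(j,1,\dots,1)$, and $\psi'$ is $\psi$ with the entry $(j,j+1)$ omitted. We have $(uW)_j(g)=\psi'(u)\psi(\eta_jgx)W_j(g)$, where $x$ is the top of column $j+1$ of $u$. So the germ of $W_j$ as $\eta_jg\to0$ depends only on the image of $W$ in $\pi^{(n-j)}$, and does so $G_j$-equivariantly.

Suppose that this image lies in a summand $\tau$, with central character $\omega$. Then $W'(g)=\lim_m\omega(\varpi)^{-m}W_j(\varpi^mg)$ is a stationary limit. It defines an equivariant map from $\tau$ to Whittaker functions, so $W'\in\cW(\tau)$, and $W'(g)=W_j(g)$ when $\eta_jg$ is small. Splitting $\Phi$ into a function supported near $0$ and one vanishing at $0$, Lemma \ref{lem chain} gives $\cI^j\subset\cI^{j-1}+\sum_\tau\cI(\tau)$. We conclude by induction on $j$.
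\end{proof}

\subsection{The functional equation}
Assume here that $\ell\neq2$. Put $W^\dagger(g)=\nu(g)^{1/2}W(w_n{}^tg^{-1})$, where $w_n$ is the long Weyl element, and let $\widehat\Phi$ be the Fourier transform on $F_\so^n$. By (S-3), the map $(W,\Phi)\mapsto(W^\dagger,\widehat\Phi)$ induces an isomorphism
\begin{equation}\label{fourier}
M(\pi)\simeq M(\pi^\dagger),
\end{equation}
semilinear with respect to $X\mapsto X^{-1}$.

\begin{proposition}\label{prop FE}
There are $\epsilon\in R^\times$ and $m\in\mathbb Z$ such that, for all $W$ and $\Phi$,
\[\frac{I(X^{-1},W^\dagger,\widehat\Phi)}{L_\As(X^{-1},\pi^\dagger)}=\epsilon X^m\,\frac{I(X,W,\Phi)}{L_\As(X,\pi)}.\]
The factors of $\pi$ and $\pi^\dagger$ do not both have an exceptional pole at $X=1$.
\end{proposition}
\begin{proof}
Both quotients are surjections onto $A$ from a module of rank one, so they differ by a unit. At $X=1$ they give a nonzero bilinear form in $(W,\Phi)$. If $\pi$ has an exceptional pole, this form vanishes when $\Phi(0)=0$. If $\pi^\dagger$ has one, it vanishes when $\widehat\Phi(0)=0$. These two hyperplanes span $\cS(F_\so^n)$.
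\end{proof}

\subsection{General position}\label{sec general}
Let $K$ be an algebraically closed field of infinite transcendence degree over $R$. All of the above applies over $K$. A $K$-representation is \emph{in general position} if it has the form
\begin{equation}\label{genpos}
\Pi=(\Delta_1\chi_{u_1}\times\dots\times\Delta_s\chi_{u_s})\chi_z,
\end{equation}
where the $\Delta_i=\St(\rho_i,k_i)$ are segments over $R$, the $u_i\in K$ are algebraically independent over $R$, and $z\in K^\times$. The twisted segments are unlinked, so $\Pi$ is generic, and $\Pi^\dagger$ is again in general position.

By the Leibniz rule, $\Pi^{(k)}$ is filtered by \emph{truncations} of $\Pi$, obtained by replacing each $k_i$ with some $k'_i\leqslant k_i$. These have distinct central characters, so $\Pi^{(k)}$ is their direct sum. Lemma \ref{lem a0} and (S-1) give
\begin{equation}\label{max}
a_0(\Pi)=\max\{a(\tau):\tau\text{ is a proper truncation of }\Pi\}.
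\end{equation}

Put $B=R[u_1^{\pm1},\dots,u_s^{\pm1}]$. For $P\in B[X]$, let $\overline P\in R[X]$ be its specialisation at $u_1=\dots=u_s=1$.

\begin{lemma}\label{lem spec}
Take $z=1$ in \eqref{genpos}, and let $\pi$ be the generic subquotient of $\Delta_1\times\dots\times\Delta_s$.
\begin{enumerate}[(i)]
\item If $L_\As(X,\Pi)^{-1}$ divides $P\in B[X]$ in $K[X]$, then $L_\As(X,\pi)^{-1}$ divides $\overline P$.
\item If $\ell\neq2$, and $P=L_\As(X,\Pi)^{-1}$ and $P'=L_\As(X,\Pi^\dagger)^{-1}$ lie in $B[X]$, then
$a(\pi)-a(\pi^\dagger)=\ord_{X=1}\overline P-\ord_{X=1}\overline{P'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The induced representation \eqref{genpos} is defined over $B$. Its $(N_n,\psi)$-coinvariants are free of rank one, since only the open Bruhat cell contributes to them \cite{BZ77}, and they commute with base change. So we get a space of $B$-valued elements of $\cW(\Pi)$ which specialises onto the space of Whittaker functions of $\Delta_1\times\dots\times\Delta_s$. The latter is nonzero of finite length. Any irreducible subrepresentation of it is generic, so it contains $\cW(\pi)$.

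For such a $B$-valued $W$ and an $R$-valued $\Phi$, we have
\[P\,I(X,W,\Phi)\in K[X^{\pm1}]\cap B((X))=B[X^{\pm1}].\]
Specialising gives (i). In (ii), Proposition \ref{prop FE} for $\Pi$ gives
\[P'(X^{-1})I(X^{-1},W^\dagger,\widehat\Phi)=\epsilon X^m\,P(X)I(X,W,\Phi),\]
where the left side and $P(X)I(X,W,\Phi)$ lie in $B[X^{\pm1}]$. Choosing $W,\Phi$ so that the latter has nonzero specialisation shows that $\epsilon$ lies in the local ring of $B$ at $u=1$. By symmetry, so does $\epsilon^{-1}$. The identity therefore specialises, and we compare it with the functional equation of $\pi$.
\end{proof}

\begin{proposition}\label{prop q=1}
If $q_\so=1$ in $R$, for instance if $\ell=2$, then $L_\As(X,\pi)=1$ for every generic $\pi$.
\end{proposition}
\begin{proof}
Let $\mathfrak o$ be the ring of integers of $F_\so$ and $\Phi$ the characteristic function of $\mathfrak o^n$. We claim that $I(X,W,\Phi)=0$. This is clear if the central character is non-trivial on $\mathfrak o^\times$. Otherwise, let $U\subset H_n$ be a principal congruence subgroup of level $r\geqslant1$ fixing $W$. The integral is a sum over $(N_n\cap H_n)\backslash H_n/U$. The central group $\mathfrak o^\times/(1+\varpi_\so^r\mathfrak o)$ acts freely on this set, as one sees on the last row, and preserves the summands. Its order is divisible by $q_\so-1$, which proves the claim.

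So $a=a_0$ for every generic representation, over $R$ or $K$. By \eqref{max} and induction, $a(\Pi)=0$ in general position. Hence $L_\As(X,\Pi)=1$ by \eqref{twistL}, and Lemma \ref{lem spec}(i) applies.
\end{proof}

\section{Relatively banal representations}

\begin{definition}
A distinguished generic representation $\pi$ of $G_n$ is \emph{relatively banal} if none of the derivatives $\pi^{(k)}$, $0\leqslant k<n$, is $\nu_\so^{-1}$-distinguished.
\end{definition}

Part (iii) below is a variant of the arguments of \cite{AKT} and \cite{Ma10}.

\begin{lemma}\label{lem criteria}
Let $\ell\neq2$, and let $\pi$ be a generic representation of $G_n$.
\begin{enumerate}[(i)]
\item $d(\pi)$ divides $a(\pi)$ and $a_0(\pi)$. If the pole at $X=1$ is exceptional, then $\pi$ is distinguished and $a(\pi)-a_0(\pi)=d(\pi)$.
\item We have $a(\pi)\leqslant\sum_{k=0}^{n-1}\len T(\pi^{(k)})$. If equality holds, then $\pi$ is not both distinguished and $\nu_\so$-distinguished.
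\item If $\pi$ is distinguished and relatively banal, then $L_\As(X,\pi)$ has an exceptional pole at $X=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $t'=t(\pi)/\gcd(e,t(\pi))$. By \eqref{grading}, the ideals $\cI(\pi)$ and $\cI_0(\pi)$ are generated by rational functions of $X^{t'}$. The order of such a function at $X=1$ is a multiple of $d(\pi)$. On the other hand, Lemmas \ref{lem filtration} and \ref{lem length} give $a(\pi)-a_0(\pi)\leqslant\len T(\pi)\leqslant d(\pi)$.

(ii) The map $I$ is nonzero and $M(\pi)/M^0$ is torsion, so $I$ is injective on the cyclic module $M^0$. As $I(M^0)\subset A$, we get
\[\len(\ker I)+a(\pi)\leqslant\len(M(\pi)/M^0)\leqslant\sum_k\len T(\pi^{(k)}).\]
In case of equality, $M(\pi)$ is free of rank one near $X=1$. The dual of $M(\pi)/(X-1)$, which is the space of invariant forms on $\pi\otimes\cS(F_\so^n)$, is then a line. But a nonzero invariant form $\lambda$ and a nonzero $\nu_\so$-equivariant form $\lambda'$ on $\pi$ would give two independent elements of it, namely $\lambda(W)\Phi(0)$ and $\lambda'(W)\widehat\Phi(0)$.

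(iii) We have $\pi^\dagger\simeq\pi^\sigma\nu^{1/2}$, so no $(\pi^\dagger)^{(k)}$ with $k<n$ is distinguished. By Lemma \ref{lem filtration}, $M(\pi^\dagger)$ is cyclic near $X=1$, and by \eqref{fourier} so is $M(\pi)$. Hence every invariant form on $\pi\otimes\cS(F_\so^n)$ is a multiple of $\lambda(W)\Phi(0)$. In particular $I(X,W,\Phi)/L_\As(X,\pi)$ vanishes at $X=1$ whenever $\Phi(0)=0$, which means that $a_0(\pi)<a(\pi)$.
\end{proof}

\begin{proposition}\label{prop isolated}
Let $\ell\neq2$, and let $\pi$ be a generic representation of $G_n$. Suppose that no $\pi^{(k)}$, $0<k<n$, is distinguished or $\nu_\so^{-1}$-distinguished. Then $a(\pi)=d(\pi)$ if $\pi$ is distinguished and not $\nu_\so$-distinguished, and $a(\pi)=0$ otherwise.
\end{proposition}
\begin{proof}
We have $a(\pi)\leqslant\len T(\pi)\leqslant d(\pi)$, so $a(\pi)$ is $0$ or $d(\pi)$ by Lemma \ref{lem criteria}(i). If it is $d(\pi)$, then $\pi$ is distinguished and equality holds in Lemma \ref{lem criteria}(ii), so $\pi$ is not $\nu_\so$-distinguished. The converse is Lemma \ref{lem criteria}(iii).
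\end{proof}

Together with Proposition \ref{prop q=1} for $\ell=2$, this extends the main theorem of \cite{KM20} to every $p$.

\begin{theorem}\label{thm cusp}
Let $\rho$ be a cuspidal $R$-representation of $G_n$. Then $L_\As(X,\rho)$ has a pole at $X=1$ if and only if $\rho$ is distinguished and not $\nu_\so$-distinguished. The pole is then exceptional, of order $d(\rho)$.
\end{theorem}

By \eqref{twistL}, this determines $L_\As(X,\rho)$. It also shows that $a(\rho^\vee)=a(\rho)$, since $\rho^\vee\simeq\rho^\sigma$ as soon as one of these integers is nonzero.

\section{Asai $L$-factors of generic representations}

\subsection{The formula}
For cuspidal $\rho$ and $\rho'$, put
\[L(Y,\rho,\rho')=\bigl(1-(uY)^{t(\rho)}\bigr)^{-1}\quad\text{if $\rho$ is banal and }\rho'\simeq\rho^\vee\chi_u,\]
and $L(Y,\rho,\rho')=1$ in all other cases. For $\Delta=\St(\rho,k)$ and $\Delta'=\St(\rho',k')$, put
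\[L(Y,\Delta,\Delta')=\prod_{m=0}^{\min(k,k')-1}L(q^mY,\rho,\rho').\]
These are the Rankin--Selberg factors of \cite{JPSS} and \cite{KM17}, but we shall only use the formulas.

For $\rho$ banal, put $L^+(X,\rho)=L_\As(X,\rho)$ and $L^-(X,\rho)=L(X^f,\rho,\rho^\sigma)/L_\As(X,\rho)$. The second is the inverse of a polynomial, by Theorem \ref{thm cusp} and Proposition \ref{prop mult one}. Finally, put
\[\cL(X,\Delta)=\begin{cases}\prod_{m=0}^{k-1}L^{(-1)^m}(q_\so^mX,\rho)&\text{if $\rho$ is banal,}\\ L_\As(X,\rho)^k&\text{otherwise.}\end{cases}\]

\begin{theorem}\label{thm formula}
Let $\pi=\Delta_1\times\dots\times\Delta_s$ be a generic $R$-representation, written as a product of pairwise unlinked segments. Then $L_\As(X,\pi)$ is equal to
\[\cL(X,\pi):=\prod_i\cL(X,\Delta_i)\prod_{i<j}L(X^f,\Delta_i,\Delta_j^\sigma).\]
\end{theorem}

If $\ell=2$, both sides equal $1$, by Proposition \ref{prop q=1} and because no cuspidal representation is banal. We assume for the rest of this section that $\ell\neq2$.

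Let $c(\pi)$, $c(\Delta)$, $c(\Delta,\Delta')$ and $\beta(\rho,\rho')$ be the orders of the poles at $X=1$ of $\cL(X,\pi)$, $\cL(X,\Delta)$, $L(X^f,\Delta,\Delta'^\sigma)$ and $L(X^f,\rho,\rho'^\sigma)$. Thus $\beta(\rho,\rho')=d(\rho)$ if $\rho$ is banal and $\rho'\simeq\rho^*$, and $\beta(\rho,\rho')=0$ otherwise. We have
\begin{equation}\label{cpair}
c(\Delta,\Delta')=\sum_{m=0}^{\min(k,k')-1}\beta(\rho\nu^{-m},\rho').
\end{equation}
For $\rho$ non-banal, $c(\Delta)=k\,a(\rho)$. For $\rho$ banal,
\begin{equation}\label{cseg}
c(\Delta)=\sum_{m=0}^{k-1}\varepsilon_m,\qquad
\varepsilon_m=\begin{cases}a(\rho\nu^{-m/2})&m\text{ even,}\\ \beta(\rho\nu^{-m},\rho)-a(\rho\nu^{-m/2})&m\text{ odd,}\end{cases}
\end{equation}
and $0\leqslant\varepsilon_m\leqslant\beta(\rho\nu^{-m},\rho)$. In particular, shortening a segment while keeping its last term does not increase $c$.

Since $\cL$ also satisfies \eqref{twistL}, we have to prove that $a=c$. Note that for $\Pi$ as in \eqref{genpos} with $z=1$, the polynomial $\cL(X,\Pi)^{-1}$ lies in $B[X]$. It specialises to the corresponding product for $\Delta_1,\dots,\Delta_s$, and the same holds for $\Pi^\dagger$.

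\subsection{The difference of the two orders}

\begin{lemma}\label{lem cuspgen}
If $\Pi$ is in general position and all its segments are cuspidal, then $a(\Pi)=c(\Pi)$.
\end{lemma}
\begin{proof}
Write $\Pi=\tau_1\times\dots\times\tau_s$ with $\tau_i=\rho_i\chi_{zu_i}$. We use induction on $s$, the case $s=1$ being the definition of $c$. Central characters show that $\tau_i\simeq\tau_j^*$ implies $z^2u_iu_j\in R$. This can hold for at most one set $\{i,j\}$, where we allow $i=j$. So at most one of the numbers $a(\tau_i)$, $\beta(\tau_i,\tau_j)$ making up $c(\Pi)$ is nonzero.

Let $s\geqslant2$, and suppose first that $\Pi$ is not of the form $\tau\times\tau^*$ with $\tau$ cuspidal. Then $\Pi^*\not\simeq\Pi$, so $a(\Pi)=a_0(\Pi)$ by Lemma \ref{lem criteria}(i). By \eqref{max} and induction, this is the maximum of $c$ over the proper subproducts, which is $c(\Pi)$.

Suppose now that $\Pi=\tau\times\tau^*$, with $\tau=\rho_1\chi_w$. Then $w^2\in Ru_1/u_2$, so $w$ is transcendental over $R$, and $\Pi$ is distinguished by Lemma \ref{lem open}. The only nonzero intermediate derivative is $\tau\oplus\tau^*$, whose central characters are transcendental at $\varpi_\so$. So Proposition \ref{prop isolated} applies. If $\tau$ is banal, then $\Pi\nu\not\simeq\Pi$, so $\Pi$ is not $\nu_\so$-distinguished and $a(\Pi)=d(\Pi)=d(\tau)$ by Lemma \ref{lem twist}. If $\tau$ is not banal, then $\Pi\nu^{-1/2}\simeq\tau\nu^{-1/2}\times(\tau\nu^{-1/2})^*$ is also distinguished by Lemma \ref{lem open}, so $a(\Pi)=0$. In both cases $a(\Pi)=\beta(\tau,\tau^*)=c(\Pi)$.
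\end{proof}

\begin{proposition}\label{prop gamma}
For every generic $\pi$, we have $a(\pi)-a(\pi^\dagger)=c(\pi)-c(\pi^\dagger)$.
\end{proposition}
\begin{proof}
The representation $\pi$ is the generic subquotient of the product of all the terms of its segments. Apply Lemma \ref{lem spec}(ii) to this product, using Lemma \ref{lem cuspgen} and the invariance of $a$ and $\beta$ under duality on cuspidal representations. We find
\[a(\pi)-a(\pi^\dagger)=\sum_\tau\bigl(a(\tau)-a(\tau\nu^{-1/2})\bigr)+\sum_{\{\tau,\tau'\}}\bigl(\beta(\tau,\tau')-\beta(\tau\nu^{-1},\tau')\bigr),\]
where the sums run over the terms and the unordered pairs of terms, with multiplicity. We group them by segments, using $\St(\rho,k)^\dagger=\St(\rho^\vee\nu^{k-1/2},k)$.

Consider two segments $\Delta=\St(\rho,k)$ and $\Delta'=\St(\rho',k')$ with $k\leqslant k'$, and put $\beta_m=\beta(\rho\nu^{-m},\rho')$. The pairs with one term in each contribute
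\[\sum_{i<k,\ j<k'}(\beta_{i+j}-\beta_{i+j+1})=\sum_{m=0}^{k-1}(\beta_m-\beta_{m+k'})=c(\Delta,\Delta')-c(\Delta^\dagger,\Delta'^\dagger).\]
A single non-banal segment contributes $k(a(\rho)-a(\rho^\dagger))=c(\Delta)-c(\Delta^\dagger)$. For a single banal segment, put $\alpha_m=a(\rho\nu^{-m/2})$ and $\beta_m=\beta(\rho\nu^{-m},\rho)$. Its contribution is
\[\sum_{i=0}^{k-1}(\alpha_{2i}-\alpha_{2i+1}+\beta_{2i+1}-\beta_{i+k})=\sum_{m=0}^{k-1}\varepsilon_m-\sum_{m=k}^{2k-1}(\beta_m-\varepsilon_m).\]
By \eqref{cseg}, the two sums on the right are $c(\Delta)$ and $c(\Delta^\dagger)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm formula}}
Put $\delta(\pi)=c(\pi)-a(\pi)$. Proposition \ref{prop gamma}, which holds over $K$ as well as over $R$, says that $\delta(\pi)=\delta(\pi^\dagger)$.

\emph{The upper bound.} We first prove, by induction on $n$, that $\delta(\Pi)\geqslant0$ for $\Pi$ in general position. By Proposition \ref{prop FE}, after exchanging $\Pi$ and $\Pi^\dagger$ if necessary, we have $a(\Pi)=a_0(\Pi)$. By \eqref{max} there is then a proper truncation $\tau$ with $a(\Pi)=a(\tau)\leqslant c(\tau)\leqslant c(\Pi)$.

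Letting $z$ vary, we see that $L_\As(X,\Pi)^{-1}$ divides $\cL(X,\Pi)^{-1}$. Lemma \ref{lem spec}(i) now gives $\delta(\pi)\geqslant0$ for every generic $R$-representation $\pi$.

\emph{The lower bound.} Suppose that $\delta(\pi)=\delta(\pi^\dagger)>0$, with $n$ minimal. If $\pi$ is a quotient of $\pi_1\times\pi'$ as in Lemma \ref{lem a0}(i), then $c(\pi')=a(\pi')\leqslant a(\pi)$, so
\begin{equation}\label{drop}
c(\pi')<c(\pi).
\end{equation}
The same applies to $\pi^\dagger$.

Assume that some segment $\St(\rho,k)$ of $\pi$ is non-banal. Removing it lowers $c(\pi)$ by $k\,a(\rho)$ and $c(\pi^\dagger)$ by $k\,a(\rho^\dagger)$. By \eqref{drop}, both $a(\rho)$ and $a(\rho^\dagger)$ are positive. As poles of cuspidal representations are exceptional, this contradicts Proposition \ref{prop FE}. So all the segments are banal.

Let $x$ be the first term of some segment, and let $\St(\rho,k)$ be a shortest segment with first term $x=\rho\nu^{1-k}$. Replace it by $\St(\rho,k-1)$. By Lemma \ref{lem unlinked}(iii) and (S-1), we obtain a generic $\pi'$ such that $\pi$ is a quotient of $x\times\pi'$. By \eqref{cpair} and \eqref{cseg}, each summand of $c(\pi)$ which is lost in $c(\pi')$ is at most $\beta(x,y)$, for $y$ the last term of some segment of $\pi$. So \eqref{drop} shows that
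\begin{quote}
for every first term $x$ of $\pi$, there is a last term $y$ of $\pi$ with $x\simeq y^*$.
\end{quote}
Apply this statement to $\pi^\dagger$ and its first term $y^\dagger$. It gives a first term $x'$ of $\pi$ with $y^\dagger\simeq(x'^\dagger)^*$, that is, $x'\simeq y^*\nu\simeq x\nu$. So the set of first terms of $\pi$ is stable under twisting by $\nu$. In particular, if $\St(\rho,k)$ is a longest segment, then $\rho\nu$ is a term of some segment. This contradicts Lemma \ref{lem unlinked}(ii). \qed

\section{Distinction and poles of the Asai $L$-factor}

\subsection{The exceptional poles}

\begin{lemma}\label{lem nonbanal}
Let $\rho_1,\dots,\rho_s$, $s\geqslant1$, be pairwise non-isomorphic non-banal cuspidal representations, each distinguished and relatively banal. Then a product of segments $\tau=\St(\rho_1,k_1)\times\dots\times\St(\rho_s,k_s)$ is not $\nu_\so^{-1}$-distinguished.
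\end{lemma}
\begin{proof}
The hypothesis forces $q_\so\neq1$, so $\ell\neq2$. Suppose first that $\tau=\St(\rho,k)$. By Theorems \ref{thm cusp} and \ref{thm formula}, and Lemmas \ref{lem criteria}(ii), \ref{lem length} and \ref{lem twist},
\[k\,d(\rho)=a(\tau)\leqslant\sum_{j=1}^k\len T(\St(\rho,j))\leqslant k\,d(\rho).\]
So equality holds throughout, and $\len T(\tau)=d(\rho)>0$. Hence $\tau$ is distinguished, and by Lemma \ref{lem criteria}(ii) it is not $\nu_\so^{\pm1}$-distinguished.

In general, write $\tau\nu^{1/2}=\tau_1\times\tau_2$ with $\tau_1=\St(\rho_1,k_1)\nu^{1/2}$, and apply Mackey theory as in \cite{Ma11}. The $H_n$-orbits on the relevant Grassmannian are indexed by $j=\dim V/(V\cap\sigma(V))$. Since $\nu^{1/2}$ restricts to $\nu_\so$, the closed orbit $j=0$ supports an invariant form only if $\tau_1$ is distinguished, which we have just excluded.

Let $j>0$, and consider the image of the stabiliser of $V$ in $\GL(F^n/V)\times\GL(V)$. It contains the unipotent radicals of the parabolic subgroups fixing $(V+\sigma(V))/V$ and $V\cap\sigma(V)$. It also contains a copy of $G_j$, acting on $(V+\sigma(V))/V$ and $V/(V\cap\sigma(V))$ by $\sigma(g)$ and $g$. So an invariant form on this orbit pairs the $G_j$-factors of Jacquet modules of $\tau_1$ and $\tau_2$, up to a modulus character, which is a power of $\nu^{1/2}$. Comparing cuspidal supports gives $\rho_1\simeq\rho_i^*\nu^{m/2}\simeq\rho_i\nu^{m/2}$ for some $i\neq1$ and $m\in\mathbb Z$. For $m$ even this says that $\rho_1\simeq\rho_i$. For $m$ odd it makes $\rho_i$ $\nu_\so$-distinguished. Both are excluded.
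\end{proof}

\begin{theorem}\label{thm poles}
Let $\pi=\St(\rho_1,k_1)\times\dots\times\St(\rho_s,k_s)$ be a generic $R$-representation of $G_n$, written as a product of pairwise unlinked segments. The following are equivalent.
\begin{enumerate}[(i)]
\item $L_\As(X,\pi)$ has an exceptional pole at $X=1$.
\item $\pi$ is distinguished and relatively banal.
\item $\pi$ is distinguished, and each non-banal $\rho_i$ is distinguished and not $\nu_\so$-distinguished.
\end{enumerate}
When they hold, $a(\pi)-a_0(\pi)=d(\pi)$.
\end{theorem}
\begin{proof}
If $\ell=2$, all three conditions fail, by Proposition \ref{prop q=1} and because $\nu$ and $\nu_\so$ are trivial. Let $\ell\neq2$. Lemma \ref{lem criteria} shows that (ii) implies (i), and gives the last assertion.

Assume (i). Then $\pi$ is distinguished. Let $\rho_i$ be non-banal, and let $\pi'$ be the product of the other segments. By Lemma \ref{lem a0}(i) and Theorem \ref{thm formula},
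\[a(\pi)>a_0(\pi)\geqslant a(\pi')=a(\pi)-k_ia(\rho_i).\]
So $a(\rho_i)>0$, and Theorem \ref{thm cusp} gives (iii).

Assume (iii), and suppose that some $\pi^{(k)}$ with $k<n$ is $\nu_\so^{-1}$-distinguished. By the Leibniz rule, so is some $\tau=\St(\rho_1,k'_1)\times\dots\times\St(\rho_s,k'_s)$, with $0\leqslant k'_i\leqslant k_i$ not all zero. Applying Proposition \ref{prop mult one} to an irreducible subquotient of $\tau\nu^{1/2}$, we see that the supercuspidal support of $\tau$ is stable under $x\mapsto x^*\nu^{-1}$. Each non-banal $\rho_i$ is fixed by this map. Hence the multiset $U$ of the terms of the banal segments of $\tau$ is also stable.

By Lemmas \ref{lem unlinked}(i) and \ref{lem nonbanal}, $U$ is not empty. Among the $i$ with $\rho_i$ banal and $k_i'>0$, choose one with $k_i$ maximal. Then $\rho_i\in U$, so $\rho_i^*\nu^{-1}\in U$. It is thus a term of a banal segment $\St(\rho_j,k_j)$ with $k'_j>0$. So $\rho_i\nu$ is a term of $\St(\rho_j,k_j)^*$, which is one of the segments of $\pi^*\simeq\pi$. Lemma \ref{lem unlinked}(ii) gives $k_j>k_i$, a contradiction. This proves (ii).
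\end{proof}

\subsection{The other poles}

\begin{corollary}
With the same notation, $L_\As(X,\pi)$ has a pole at $X=1$ if and only if one of the following holds.
\begin{enumerate}[(i)]
\item For some $i$ and $1\leqslant k\leqslant k_i$, the segment $\St(\rho_i,k)$ is distinguished and relatively banal.
\item For some $i\neq j$ with $\rho_i$ banal, and some $1\leqslant k\leqslant\min(k_i,k_j)$, we have $\St(\rho_i,k)\simeq\St(\rho_j,k)^*$.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma \ref{lem a0} gives $a_0(\St(\rho,k))=a(\St(\rho,k-1))$. So, by Theorem \ref{thm poles}, (i) holds exactly when some $L_\As(X,\St(\rho_i,k_i))$ has a pole at $X=1$. By \eqref{cpair}, (ii) holds exactly when one of the Rankin--Selberg factors in Theorem \ref{thm formula} has one.
\end{proof}

\begin{remark}\label{rem example}
The higher derivatives cannot be dropped from the definition of relatively banal. Suppose that $q_\so\neq1$ in $R$, and let $\rho$ be a cuspidal representation of $G_m$ which is both distinguished and $\nu_\so$-distinguished. By \cite{KM20}, such a $\rho$ exists when $F/F_\so$ is unramified, $p$ is odd and $q_\so$ has order $3$ modulo $\ell$: reduce a distinguished cuspidal $\ell$-adic representation of $G_3$ of level zero.

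The central character of $\rho$ gives $q_\so^m=1$. The representation $\pi=\rho\times1$ of $G_{m+1}$ is generic, and it is distinguished through the closed orbit. It is not $\nu_\so$-distinguished, because $q_\so^{m+1}\neq1$. Its $L$-factor has a pole at $X=1$ by Theorem \ref{thm formula}, but this pole is not exceptional by Theorem \ref{thm poles}.
\end{remark}

\begin{remark}
If all the segments of $\pi$ are banal, Theorem \ref{thm poles} says that the pole at $X=1$ is exceptional if and only if $\pi$ is distinguished. This is always the case when $\ell=0$, where we recover the theorem of \cite{Ma10}, now including local fields of characteristic $2$.
\end{remark}

\end{document}
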